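\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\p{\partial}
\def\eps{\varepsilon}
\def\mr{\mathbb{R}}
\def\mcl{\mathcal{L}}
\def\mcn{\mathcal{N}}
\def\mcr{\mathcal{R}}
\def\Diff{\operatorname{Diff}}

\begin{document}
\title[Inverse scattering with variable curvature at infinity]{Inverse Scattering on Conformally Compact Manifolds with Variable Curvature at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scattering matrix of a conformally compact manifold determines the manifold and its metric up to an isometry which fixes the boundary. The curvature at infinity may vary, nothing is assumed about trapping or topology, and a potential which is smooth up to the boundary is recovered together with the metric. The proof rests on a rigidity theorem for manifolds with expanding ends, which needs neither a compactification nor a limiting absorption principle.
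\end{abstract}
\maketitle

\section{Introduction}

In this paper we solve the inverse scattering problem at all energies on conformally compact manifolds whose curvature at infinity is not constant. Our data are a double limit, as in the work of S\'a Barreto and Wang \cite{SW} on asymptotically hyperbolic manifolds (AHM). They obtain the kernel of the scattering operator by sending both arguments of a fundamental solution to infinity. They study this limit by blowing up the boundary of the diagonal and by using coordinates in which light rays reach infinity transversally. We go in the opposite direction, and pass from the double limit back to the fundamental solution. There are two results. Theorem \ref{main} says that the double limit determines any conformally compact manifold, together with a potential. It is deduced from Theorem \ref{rigid}, which says that a large class of complete manifolds, most of which have no smooth conformal compactification, admit no nontrivial rapidly decaying perturbation that is invisible from infinity.

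Mazzeo and Melrose \cite{MM} continued the resolvent on AHM, and Joshi and S\'a Barreto \cite{JS} showed that the scattering matrix determines the Taylor series of the metric at the boundary. The global problem on AHM was solved by S\'a Barreto \cite{SB}, using radiation fields and the boundary control method of Belishev and Kurylev \cite{BK}. His theorem was extended to partial data by Hora and S\'a Barreto \cite{HS}, and to asymptotically complex hyperbolic manifolds by Guillarmou and S\'a Barreto \cite{GS}. Isozaki and Lassas \cite{IL} treat many other kinds of ends, assuming that the metric of one end is known. For variable curvature at infinity, the scattering matrix was constructed by Borthwick \cite{Bo}, and the resolvent at high energies was studied in \cite{SW2}. The closest result to ours is due to Marazzi \cite{Mar}. He proved that the scattering matrix at two energies determines the curvature at infinity and the Taylor series of the metric and of a potential. As far as we know, nothing beyond the Taylor series has been recovered in this setting.

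Let $\overline X$ be a compact connected $C^\infty$ manifold of dimension $n+1\geq2$, with interior $X$ and boundary $Y$, and let $x$ be a defining function of $Y$. A metric $g$ on $X$ is conformally compact if $x^2g$ extends to a smooth Riemannian metric on $\overline X$. The function $\kappa=|dx|_{x^2g}$ on $Y$ does not depend on $x$, and the sectional curvatures tend to $-\kappa(y)^2$ at $y\in Y$. In a suitable collar, with coordinates $z=(x,y)$,
\begin{equation}\label{collar}
g=\frac{dx^2+\gamma+O(x)}{\kappa(y)^2x^2},
\end{equation}
where $\gamma$ is a metric on $Y$ and $O(x)$ is a smooth tensor vanishing at $Y$. We consider $L=\Delta_g+q$, where $\Delta_g\geq0$ and $q\in C^\infty(\overline X)$ is real.

Near $y\in Y$, solutions of $(\p_t^2+L)u=0$ behave like one-dimensional Klein--Gordon waves of squared mass $n^2\kappa(y)^2/4+q(y)$. When this is constant it can be subtracted. The radiation fields then give a translation representation of the wave group, on which \cite{SB,HS,GS} depend. In general there is a whole band of thresholds, and this construction is not available. The double limit, however, still makes sense for the Laplace transform of the fundamental solution. For large $k>0$, let $G(z,z')$ be the kernel of $(L+k^2)^{-1}$ with respect to the Riemannian measure $dv$, and set
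\[
\sigma(y)=\frac n2+\Big(\frac{n^2}4+\frac{k^2+q(y)}{\kappa(y)^2}\Big)^{1/2},\qquad y\in Y.
\]
We show in Section \ref{res} that the limits
\begin{equation}\label{defK}
P(z,y')=\lim_{x'\to0}x'^{-\sigma(y')}G(z,z'),\qquad
K(k,y,y')=\lim_{x\to0}x^{-\sigma(y)}P(z,y')
\end{equation}
exist, the second one for $y\neq y'$.

\begin{theorem}\label{main}
For $j=1,2$, let $(X_j,g_j)$ be connected conformally compact manifolds with the same boundary $Y$, and let $q_j\in C^\infty(\overline X_j)$ be real. Suppose that, for some choice of boundary defining functions,
\[
K_1(k,y,y')=K_2(k,y,y')\quad\text{for all } y\neq y'\text{ and all large } k.
\]
Then there is a diffeomorphism $\Phi:\overline X_1\to\overline X_2$, equal to the identity on $Y$, such that $\Phi^*g_2=g_1$ and $\Phi^*q_2=q_1$.
\end{theorem}

The scattering matrix $S$ of \cite{Bo,Mar} is defined by generalized eigenfunctions of the form $x^{n-\sigma}f+x^\sigma Sf+\cdots$, and it is meromorphic in the spectral parameter. Away from the diagonal its kernel is the analytic continuation of $K$, times a factor involving only $\kappa$, $\gamma$ and $q|_Y$. These three quantities are determined by $S$, see \cite{Mar}. So Theorem \ref{main} applies whenever the two scattering matrices agree at all energies, or on an interval of energies above the thresholds. Our proofs use only the definition \eqref{defK}. They require the whole boundary and infinitely many energies.

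To state the second result, let $(X,g)$ be connected and complete, with bounded geometry: the injectivity radius is positive, and the curvature is bounded together with each of its covariant derivatives. We say that $X$ has \emph{expanding ends} if, outside a compact set,
\begin{equation}\label{end}
X=(0,\infty)_r\times Y,\qquad g=dr^2+h(r),\qquad \p_rh\geq2c\,h,
\end{equation}
where $Y$ is closed, $c>0$, and $\nabla^2r$ is bounded together with each of its covariant derivatives. By Lemma \ref{convex}, this includes all conformally compact manifolds, and also the universal cover of any closed negatively curved manifold. A tensor is \emph{flat} if it and all its covariant derivatives are $O(e^{-\tau r})$ for every $\tau$. A function is \emph{tempered} if it is $O(e^{\tau r})$ for some $\tau$.

\begin{theorem}\label{rigid}
Let $(X_1,g_1)$ have expanding ends and let $(X_2,g_2)$ be connected and complete. Let $L_j=\Delta_{g_j}+q_j$, where $q_j$ is real and bounded together with each of its derivatives. Let $\Psi$ be a diffeomorphism of $\{r\geq R\}\subset X_1$ onto the complement of a relatively compact open subset of $X_2$, such that $\Psi^*g_2-g_1$ and $\Psi^*q_2-q_1$ are flat. Suppose that the following holds for all $E$ in a subset of $\mathbb C$ with a finite accumulation point:
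\begin{equation}\label{match}
\begin{gathered}
\text{for every tempered solution $u_1$ of $(L_1-E)u_1=0$ there is}\\
\text{a solution $u_2$ of $(L_2-E)u_2=0$ such that $\Psi^*u_2-u_1$ is flat.}
\end{gathered}
\end{equation}
Then there is an isometry $\Phi:X_1\to X_2$ with $\Phi^*q_2=q_1$, and near infinity $\Psi^{-1}\circ\Phi$ differs from the identity by a flat error.
\end{theorem}

In Section \ref{res} we derive \eqref{match} from the equality of the double limits. This includes a direct proof of the version of Marazzi's theorem that we need, which follows the scheme of \cite{JS} and ends with an integral over short geodesics, as in \cite{GGSU}. In Section \ref{inter} we turn \eqref{match} into a unitary operator which intertwines $L_1$ and $L_2$, in the spirit of Gelfand and Levitan. The point is that $L-E$ is onto, for every $E$, on spaces of functions with sufficiently fast exponential growth. In such spaces thresholds and eigenvalues play no role. The estimate behind this is of the type used by Mazzeo \cite{Maz}. In Section \ref{wave} we prove a support theorem. As in \cite{SB}, it combines a Carleman estimate at infinity with Tataru's theorem; the estimate is akin to those of Ionescu and Klainerman \cite{IK} at a bifurcate horizon. The theorems are proved in Section \ref{proofs}.

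\section{The scattering matrix and the resolvent}\label{res}

In this section $X$ is conformally compact. Flat means vanishing to infinite order at $Y$, and tempered means $O(x^{-N})$ for some $N$. Constants may depend on $k$. We write $\mcl=L+k^2$. We call $x\p_x$ and $x\p_y$ the $0$-derivatives, and we denote by $\Diff_0$ the operators they generate over $C^\infty(\overline X)$. Then $\mcl\in\Diff_0$, and by \eqref{collar}
\begin{equation}\label{indicial}
\mcl=-\kappa^2(x\p_x-\sigma)(x\p_x-n+\sigma)+x\mathcal Q,
\end{equation}
where $\mathcal Q$ is of second order in $x\p_x$ and $\p_y$, with smooth coefficients.

We take $k$ so large that $q+k^2\geq1$ and $\mcl x^{-2}\geq0$ on $X$. In particular $\sigma>n$. Comparison with $M+\delta x^{-2}$, for $\delta\downarrow0$, shows that
\begin{equation}\label{MP}
v=O(x^{-1})\ \text{ and }\ |\mcl v|\leq M\quad\Longrightarrow\quad|v|\leq M .
\end{equation}
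The kernel $G$ is positive and symmetric, and $\int G(z,\cdot)\,dv\leq1$. By interior elliptic estimates it is bounded on $\{d_g(z,z')\geq\delta\}$ for each $\delta>0$. Let $Q_\eps(y_0)=\{0<x<\eps,\ d_\gamma(y,y_0)<\eps\}$.

\begin{lemma}\label{local}
{\rm(a)} There are $\eps_0,C>0$ with the following property. If $\eps\leq\eps_0$, and $\mcl v=0$ and $|v|\leq1$ on $Q_\eps(y_0)$, then there is a continuous function $a(y)$ with $|a|\leq C$ and
\[
\big|(x/\eps)^{-\sigma(y)}v-a(y)\big|\leq C(x/\eps)^{1/2}\quad\text{on }Q_{\eps/2}(y_0).
\]
{\rm(b)} If $v$ is bounded on $X$, $\mcl v$ is flat, and $x^{-\sigma}v\to0$ at every point of $Y$, then $v$ is flat.
\end{lemma}

\begin{proof}
Take normal coordinates at $y_0$ and dilate $(x,y)$ by $1/\eps$. The coefficients stay in a bounded subset of $C^\infty$, so we may suppose that $\eps=1$. If $\eps_0$ is small, $\sigma$ varies by at most $1/8$. The box is shrunk slightly at each step below.

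We claim that all $0$-derivatives of $\p_y^\alpha v$ are bounded. For $\alpha=0$ this is the interior estimate. Suppose it holds for all $|\beta|<|\alpha|$. Then $\p_y^\alpha v$ and its $0$-derivatives are $O(x^{-1})$. For a cutoff $\theta$ which is smooth up to $x=0$ we have $[\mcl,\theta]\in x\Diff_0$. Also $[\mcl,\p_y^\alpha]$ is a sum of terms in $\Diff_0\p_y^\beta$ with $|\beta|<|\alpha|$. So $\mcl(\theta\p_y^\alpha v)$ and its $0$-derivatives are bounded, and the claim follows from \eqref{MP} and interior estimates.

Now suppose that $v=O(x^\mu)$ with $\mu\geq0$. Interpolating with the claim in the variables $(\log x,y)$, we get $x\mathcal Qv=O(x^{\mu+7/8})$. Since $\sigma>n$ and $(x\p_x-\sigma)v$ is bounded, we can invert the factor $x\p_x-n+\sigma$ in \eqref{indicial} by integrating from $x=0$. This gives
\begin{equation}\label{ode}
x\p_x(x^{-\sigma}v)=O(x^{\mu+7/8-\sigma}).
\end{equation}
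By integrating \eqref{ode} from a fixed positive value of $x$, we raise $\mu$ to $\min\sigma-1/8$ in finitely many steps. The exponent in \eqref{ode} is then at least $5/8$, which proves (a).

The same argument applies to (b) near each point of $Y$, since $\mcl v$ contributes only flat errors. Now $a=0$, so we may integrate \eqref{ode} from $x=0$. This replaces $\mu$ by $\mu+7/8$, as often as we wish.
\end{proof}

For $z,z'$ in the collar with $d_g(z,z')\geq1$, let $\varrho=x+x'+d_\gamma(y,y')$ and fix a small $\delta>0$. We enclose $z$ in $Q_{4\delta\varrho}(y)$ if $x\leq\delta\varrho$, and in a small $g$-ball otherwise, and we do the same for $z'$. The $g$-distance between the two sets is bounded below, so $G$ is bounded on their product. Applying Lemma \ref{local} in each variable, we find that the limits \eqref{defK} exist, that $\mcl P(\cdot,y')=0$, and that
\begin{equation}\label{bound}
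G(z,z')\leq C\Big(\frac x\varrho\Big)^{\sigma(y)}\Big(\frac{x'}\varrho\Big)^{\sigma(y')},\qquad
P(z,b)\leq C\Big(\frac x{\varrho_b}\Big)^{\sigma(y)}\varrho_b^{-\sigma(b)} .
\end{equation}
Here $b\in Y$ and $\varrho_b=x+d_\gamma(y,b)$. The $0$-derivatives satisfy the same bounds, and the analogous bounds hold when one point stays in a compact set. By dominated convergence,
\begin{equation}\label{lead}
\lim_{x\to0}x^{-\sigma(y)}(\mcl^{-1}\psi)(x,y)=\int_XP(\cdot,y)\psi\,dv\quad\text{for flat }\psi .
\end{equation}

Next we pass to the front face of the blow-up of the boundary of the diagonal. Fix $y_0\in Y$ and normal coordinates centered there. Put $\kappa_0=\kappa(y_0)$, $\sigma_0=\sigma(y_0)$ and $M_\eps(x,y)=(\eps x,\eps y)$. As $\eps\to0$, the metric $M_\eps^*g$ tends to $g_0=(dx^2+dy^2)/(\kappa_0x)^2$. Any limit point of $G(M_\eps z,M_\eps z')$ is a fundamental solution of $\Delta_{g_0}+q(y_0)+k^2$ which is bounded away from the diagonal. By the maximum principle it is the Green's function of this operator. That function is asymptotic to $c_0x'^{\sigma_0}p_{y'}(z)$ as $x'\to0$, where
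\[
p_b(z)=\Big(\frac{x}{x^2+|y-b|^2}\Big)^{\sigma_0},\qquad c_0=c_0(n,\kappa_0,\sigma_0)>0 .
\]
The estimate of Lemma \ref{local} is uniform in $\eps$, and $\eps^{\sigma(\eps b)-\sigma_0}\to1$. Hence
\begin{equation}\label{front}
\eps^{\sigma_0}P(M_\eps z,\eps b)\longrightarrow c_0p_b(z),\qquad
\eps^{2\sigma_0}K(k,0,\eps b)\longrightarrow c_0|b|^{-2\sigma_0},
\end{equation}
and the first limit holds locally uniformly, with derivatives.

\begin{prop}\label{taylor}
Under the hypothesis of Theorem \ref{main}, collars of $Y$ in $\overline X_1$ and $\overline X_2$ can be identified so that $g_2-g_1$ and $q_2-q_1$ are flat. With this identification, \eqref{match} holds for $E=-k^2$ and all large $k$.
\end{prop}

\begin{proof}
By \eqref{front}, $K$ determines $\sigma$. Two values of $k$ then determine $\kappa$ and $q|_Y$, and a second use of \eqref{front} determines $\gamma$. So if we identify the collars \eqref{collar}, we have
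\begin{equation}\label{Hm}
x^2(g_2-g_1)=O(x^m),\qquad q_2-q_1=O(x^m)
\end{equation}
with $m=1$. Suppose that \eqref{Hm} holds for some $m\geq1$.

Let $\chi$ be a cutoff to the collar which equals $1$ near $Y$. The operator $V=L_2\chi-\chi L_1$ belongs to $x^m\Diff_0$. We claim that, for $y\neq y'$,
\begin{equation}\label{green}
K_1(k,y,y')-K_2(k,y,y')=\int_{X_2}P_2(\cdot,y)\,VP_1(\cdot,y')\,dv_2 .
\end{equation}
For $z,z'$ near $Y$, the resolvent identity reads
\[
G_1(z,z')-\frac{dv_2}{dv_1}(z')\,G_2(z,z')=\int G_2(z,w)\,V_wG_1(w,z')\,dv_2(w).
\]
We divide by $x'^{\sigma(y')}$ and let $x'\to0$. Then we divide by $x^{\sigma(y)}$ and let $x\to0$. In the first limit, a cutoff to a $g$-ball of fixed radius about $z'$ contributes $O(x'^m)$, as one sees by moving $V$ onto $G_2$. In the second limit, a ball about $z$ contributes $O(x^m)$. For the rest we use \eqref{bound}. In the coordinates of $w$, near $b=y$ or $b=y'$, it gives the majorant $C\varrho_b^m(x/\varrho_b)^{2\sigma}$, and elsewhere it gives $Cx^{2\sigma}$. These are integrable against $x^{-n-1}dx\,dy$, because $m>0$ and $2\sigma>n$. This proves \eqref{green}.

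We now improve the identification. Let $f$ be a function and $\xi$ a vector field on $Y$. The time one flow of $x^{m+1}(f\p_x+\xi)$ changes neither $K$ nor $q$ modulo $O(x^{m+1})$. Modulo $O(x^{m+1})$, it changes $\kappa^2x^2g$ by
\[
2x^m\big(mf\,dx^2+(m+1)\gamma(\xi,\cdot)\,dx-f\gamma\big).
\]
So we can arrange that
\[
\kappa^2x^2(g_2-g_1)=x^mH+O(x^{m+1}),\qquad q_2-q_1=x^m\dot q+O(x^{m+1}),
\]
where $H$ is a symmetric $2$-tensor and $\dot q$ is a function on $Y$.

Fix $y_0$ and a unit vector $b$, and take $k$ so large that $2\sigma_0>m+1$. In \eqref{green} put $y=0$ and $y'=\eps b$, and multiply by $\eps^{2\sigma_0-m}$. Take a fixed neighborhood of $y_0$ in $\overline X$ on which $|\sigma-\sigma_0|\leq1/8$. Its complement contributes $O(\eps^{2\sigma_0-m})$. Inside it we change variables by $M_\eps$. By \eqref{bound}, the integrand is then at most
\[
Cx^m\Big(\frac{x^2}{\varrho_0\varrho_b}\Big)^{\sigma_0-1/8}(\varrho_0\varrho_b)^{-\sigma_0}\big(\varrho_b^{1/8}+\varrho_b^{-1/8}\big),
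\]
which is integrable against $x^{-n-1}dx\,dy$ on the half-space. Letting $\eps\to0$ and using \eqref{front}, we obtain
\begin{equation}\label{model}
\int_{\mathbb H^{n+1}}p_0\,\big(\kappa_0^2\dot\Delta+\dot q(y_0)x^m\big)p_b\,dv=0 .
\end{equation}
Here $\dot\Delta$ is the first variation of the Laplacian of $(dx^2+dy^2)/x^2$ in the direction $\dot g=x^{m-2}H(y_0)$.

We have $p_b=e^{-\sigma_0\beta}$, where $\beta$ is a Busemann function. Therefore, uniformly in $\sigma_0\geq1$,
\[
\dot\Delta p_b=\big(\sigma_0^2\,\dot g(\nabla\beta,\nabla\beta)+O(\sigma_0x^m)\big)p_b .
\]
Let $\Gamma(t)$ be the unit speed geodesic from $0$ to $b$. In Fermi coordinates about $\Gamma$, with $s$ the distance to $\Gamma$, we have $p_0p_b=(\cosh s)^{-2\sigma_0}$ and $x\leq Ce^{s-|t|}$. The volume density does not depend on $t$. Divide \eqref{model} by $\sigma_0^2$ and by the mass of $p_0p_b\,dv$ per unit of $t$, and let $k\to\infty$. The measure concentrates on $\Gamma$, where $\nabla\beta=-\dot\Gamma$, and so $\int\dot g(\dot\Gamma,\dot\Gamma)\,dt=0$. The $y$-component of $\dot\Gamma$ is a positive multiple of $b$. Hence $H(b,b)=0$. As $y_0$ and $b$ are arbitrary, $H=0$, and then \eqref{model} gives $\dot q=0$.

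Thus \eqref{Hm} holds for $m+1$, after a change of the identification by $O(x^{m+1})$. Induction and Borel's lemma prove the first assertion.

Now $V$ has flat coefficients. Fix $y\in Y$, and let $\psi=V^tP_2(\cdot,y)$, which is flat on $X_1$. By \eqref{green}, $\int\psi P_1(\cdot,y')\,dv_1=0$ for $y'\neq y$, and by continuity also for $y'=y$. By \eqref{lead} and Lemma \ref{local}, $v=\mcl_1^{-1}\psi$ is flat. If $u_1$ is tempered and $\mcl_1u_1=0$, it follows that
\[
\int P_2(\cdot,y)\,Vu_1\,dv_2=\int(\mcl_1v)u_1\,dv_1=0 .
\]
This holds for every $y$, so \eqref{lead} and Lemma \ref{local} show that $\mcl_2^{-1}Vu_1$ is flat. The function $u_2=\chi u_1-\mcl_2^{-1}Vu_1$ is the solution required in \eqref{match}.
\end{proof}

\section{The intertwining operator}\label{inter}

From now on we work under the hypotheses of Theorem \ref{rigid}, and we identify the ends by $\Psi$. Adding the same constant to both potentials, we may assume that $q_j\geq0$.

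\begin{lemma}\label{normal}
Near infinity there is a diffeomorphism $\Theta$, differing from the identity by a flat error, such that $\Theta^*g_2=dr^2+h_2(r)$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $\p_r$, and let $\phi^t$ be the geodesic flow of $g_2$ on $T^*X_2$. Put $\Omega_t(z)=\phi^{-t}\big(dr(\varphi_tz)\big)$. By bounded geometry, each derivative of these flows grows at most exponentially in $t$. The curve $dr(\varphi_tz)$ is an orbit of the geodesic flow of $g_1$, and the two geodesic vector fields differ by a flat one. So every derivative of $\p_t\Omega_t$ is $O(e^{Ct-\tau(r+t)})$ for all $\tau$. Therefore $\Omega=\lim_{t\to\infty}\Omega_t$ exists, $\Omega-dr$ is flat, $|\Omega|_{g_2}=1$, and $\Omega\circ\varphi_s=\phi^s\circ\Omega$.

The tautological one-form $\alpha$ is invariant under $\phi^s$ on the unit cosphere bundle. Thus $\Omega^*\alpha-dr$ is both flat and invariant under $\varphi_s$, so it vanishes. Let $\Theta(z)$ be the base point of $\Omega(z)$. Then $\Theta$ differs from the identity by a flat error, so it is a diffeomorphism between neighborhoods of infinity. Finally, $d\Theta(\p_r)$ is the vector dual to $\Omega$, and hence $(\Theta^*g_2)(\p_r,\cdot)=\Omega^*\alpha=dr$.
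\end{proof}

Replacing $\Psi$ by $\Psi\circ\Theta$ preserves all the hypotheses. After shifting $r$ and decreasing $c$, both manifolds satisfy \eqref{end} on $\{r\geq0\}$, with the same coordinates. We extend $r$ smoothly, as a negative function, to the rest of each manifold.

Fix a smooth positive density $\mu$ on $Y$, and let $a=(dv_{h(r)}/\mu)^{1/2}$. Multiplication by $a$ identifies $L^2(\{r>0\})$ with $L^2\big((0,\infty);L^2(Y,\mu)\big)$, and
\begin{equation}\label{half}
aLa^{-1}=-\p_r^2+B(r)+\tilde q,\qquad B(r)=a\Delta_{h(r)}a^{-1}\geq0 .
\end{equation}
The function $\tilde q=q+a^{-1}\p_r^2a$ is bounded. The mean curvature $\eta=2a^{-1}\p_ra$ has bounded gradient. Differentiating $\langle B\psi,\psi\rangle=\int|du|_h^2\,a^2\mu$ in $r$, with $\psi$ fixed and $u=\psi/a$, we obtain
\[
\langle B'\psi,\psi\rangle=\int\Big((\p_rh^{-1})(du,d\bar u)-\operatorname{Re}\big(\bar u\,\langle d\eta,du\rangle_h\big)\Big)a^2\mu .
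\]
Hence, in the sense of quadratic forms,
\begin{equation}\label{mono}
B'\leq-cB+C .
\end{equation}

\begin{lemma}\label{carl}
There are $C_0$ and $\tau_0$ such that
\begin{equation}\label{carleman}
\tau^{3/2}\|e^{\tau r}u\|\leq C_0\|e^{\tau r}(L-E)u\|
\end{equation}
for all $\tau\geq\tau_0$, all $E\geq0$, and all $u\in e^{-\tau r}H^2$ supported in $\{r\geq1\}$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth with compact support. Let $w=e^{\tau r}au$ and $A=-\p_r^2+B-\tau^2-E$. Apart from the term $\tilde q$, the conjugated operator is $A+2\tau\p_r$. By \eqref{mono},
\begin{align*}
\|(A+2\tau\p_r)w\|^2&=\|Aw\|^2+4\tau^2\|w'\|^2-2\tau\langle B'w,w\rangle\\
&\geq\|Aw\|^2+4\tau^2\|w'\|^2+2c\tau\|B^{1/2}w\|^2-C\tau\|w\|^2 .
\end{align*}
Computing $\langle Aw,w\rangle$ and using $E\geq0$, we also get
\[
\tfrac12\tau^2\|w\|^2\leq\|w'\|^2+\|B^{1/2}w\|^2+\tfrac12\tau^{-2}\|Aw\|^2 .
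\]
Together these give $\tau^3\|w\|^2\leq C\|(A+2\tau\p_r)w\|^2+C\tau\|w\|^2$. For large $\tau$, the last term and $\tilde q$ are absorbed.
\end{proof}

Let $\chi=\chi(r)$ now take values in $[0,1]$, vanish for $r\leq1$, and equal $1$ for $r\geq2$. Let $\mcn^\tau(E)$ be the null space of $L-E$ in $e^{\tau r}L^2$. By elliptic regularity, the union of these spaces over $\tau$ is the space of tempered solutions, and all derivatives of such solutions are tempered.

\begin{lemma}\label{onto}
For every $\Lambda>0$, the following hold for all sufficiently large $\tau$ and all $|E|\leq\Lambda$.

{\rm(a)} $\|e^{\tau r}u\|_{H^2}\leq C\|e^{\tau r}(L-E)u\|$ for $u\in e^{-\tau r}H^2$, with $C$ independent of $E$.

{\rm(b)} A function $\psi\in e^{-\tau r}L^2$ lies in $(L-E)e^{-\tau r}H^2$ if and only if $\int\psi v\,dv_g=0$ for all $v\in\mcn^\tau(E)$.

{\rm(c)} Locally in $E$, the operator $L-E:e^{\tau r}L^2\to e^{\tau r}H^{-2}$ has a holomorphic right inverse $\mcr(E)$.
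\end{lemma}

\begin{proof}
If $\tau^{3/2}\geq2C_0\Lambda$, the case $E=0$ of \eqref{carleman} implies the same estimate for all complex $|E|\leq\Lambda$, with $2C_0$ in place of $C_0$. Applying it to $\chi u$ and using elliptic estimates, we get
\[
\|e^{\tau r}u\|_{H^2}\leq C_\tau\big(\|e^{\tau r}(L-E)u\|+\|u\|_{H^1(r<2)}\big).
\]
So $L-E$ has closed range and a finite dimensional kernel on $e^{-\tau r}H^2$.

These kernels decrease as $\tau$ increases. If $u$ belongs to all of them, we let $\tau\to\infty$ in the Carleman estimate for $\chi u$ and find that $u=0$ for $r>2$. Then $u=0$ by unique continuation. So for each $E$ the kernel is trivial for large $\tau$. Left invertibility is an open condition, and the disc is compact, so (a) follows.

The operator in (c) is the transpose of the one in (a). This proves (b), and shows that it is onto. If $\mcr_0$ is a right inverse at $E_0$, take $\mcr(E)=\mcr_0\big((L-E)\mcr_0\big)^{-1}$ for $E$ near $E_0$.
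\end{proof}

Let $J:L^2(X_1)\to L^2(X_2)$ be multiplication by $\chi a_1/a_2$. In the representation \eqref{half} it is the identity on $\{r\geq2\}$. From now on $V=L_2J-JL_1$, which is a second order operator with flat coefficients.

\begin{prop}\label{W}
There is a unitary operator $W:L^2(X_1)\to L^2(X_2)$ with $WL_1=L_2W$, such that for every $\tau$
\begin{equation}\label{close}
\|e^{\tau r}(W-J)\phi\|\leq C_\tau\|(1+L_1)^2\phi\| .
\end{equation}
The same estimate holds for $W^{-1}-J^*$, with $L_2$ in place of $L_1$.
\end{prop}

\begin{proof}
We first extend \eqref{match} to all energies. If $u_1,u_2$ are as in \eqref{match}, then $w=u_2-Ju_1$ is flat and $(L_2-E)w=-Vu_1$. Hence
\begin{equation}\label{orth}
\int_{X_2}(Vu_1)\,v\,dv_2=0\quad\text{for all }u_1\in\mcn_1^\tau(E),\ v\in\mcn_2^\tau(E).
\end{equation}
Take a disc $|E|<\Lambda$ containing the accumulation point, and take $\tau$ as in Lemma \ref{onto} for both manifolds. The operators $\Pi_j(E)=1-\mcr_j(E)(L_j-E)$ are locally defined holomorphic projections onto $\mcn_j^\tau(E)$. By elliptic regularity, $\int(V\Pi_1(E)f_1)\,\Pi_2(E)f_2\,dv_2$ is holomorphic in $E$ for $f_j\in e^{\tau r}L^2(X_j)$. So if the set where \eqref{orth} holds accumulates at a point of the disc, it contains a neighborhood of that point. By connectedness, \eqref{orth} holds on the disc, and hence for all $E$ and $\tau$.

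By Lemma \ref{onto}, every $u\in\mcn_1^\tau(E)$ now has a unique partner $u^\sharp$, that is, a solution of $(L_2-E)u^\sharp=0$ with $u^\sharp-Ju$ flat. It depends linearly on $u$ and continuously on $(E,u)$. For every $\tau'$, uniformly for bounded $E$,
\begin{equation}\label{partner}
\|e^{\tau'r}(u^\sharp-Ju)\|_{H^2}\leq C\|e^{-\tau r}u\| .
\end{equation}
Since $V^t=-(L_1J^*-J^*L_2)$, condition \eqref{orth} is symmetric in the two manifolds. So solutions on $X_2$ have partners too, and the partner of $u^\sharp$ is $u$.

Next we compare inner products. For $u\in\mcn_1^\tau(E)$ and $v\in\mcn_1^\tau(E')$, put
\[
I_R(u,v)=\int_{r<R}u^\sharp\,\overline{v^\sharp}\,dv_2-\int_{r<R}u\,\bar v\,dv_1 .
\]
By \eqref{partner}, $|I_R(u,v)|\leq C\|e^{-\tau r}u\|\,\|e^{-\tau r}v\|$ uniformly in $R\geq2$. Green's formula expresses $(E-\overline{E'})I_R$ as a difference of two integrals over $\{r=R\}$, whose integrands differ by a flat function. Thus
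\begin{equation}\label{MS}
\lim_{R\to\infty}I_R(u,v)=0\quad\text{if }E\neq\overline{E'} .
\end{equation}

Call $\phi$ a \emph{superposition} if $\phi=\int u_E\,dA(E)$, where $dA$ is area measure on a compact subset of $\mathbb C$, $u_E\in\mcn_1^\tau(E)$, and $E\mapsto u_E$ is integrable in $e^{\tau r}L^2$. Put $\phi^\sharp=\int u_E^\sharp\,dA(E)$. The set $\{E=\overline{E'}\}$ has measure zero. So \eqref{MS} and dominated convergence give
\[
\int_{r<R}|\phi^\sharp|^2\,dv_2-\int_{r<R}|\phi|^2\,dv_1\longrightarrow0 .
\]
In particular $\|\phi^\sharp\|=\|\phi\|$ if $\phi\in L^2$. Applying this to $\phi=0$, we see that $\phi^\sharp$ depends only on $\phi$. Also $(L_1\phi)^\sharp=L_2\phi^\sharp$.

We claim that $F(L_1)f$ is a superposition for all $f\in L^2$ and $F\in C_0^\infty(\mr)$. By a partition of unity, we may assume that $\mcr_1$ is defined near the support of an almost analytic extension $\widetilde F$ of $F$. Then $\int\bar\p\widetilde F\,\mcr_1(E)f\,dA=0$, and the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} becomes
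\[
F(L_1)f=\frac1\pi\int\bar\p\widetilde F(E)\,\big((L_1-E)^{-1}f-\mcr_1(E)f\big)\,dA(E).
\]
The integrand belongs to $\mcn_1^\tau(E)$, and its norm is at most $C\|f\|$, because $\bar\p\widetilde F=O(|\operatorname{Im}E|)$. This proves the claim.

Define $W\phi=\phi^\sharp$ when $\phi\in L^2$ has compact spectral support. This is an isometry on a dense subspace, and $L_2^lW\phi=WL_1^l\phi$ for all $l$. So $W\phi$ also has compact spectral support, and $W$ intertwines the functional calculi. The same construction with the manifolds interchanged gives an inverse. Hence $W$ extends to a unitary operator with $WL_1=L_2W$.

It remains to prove \eqref{close}. Let $D=W-J$. For $l=0,1,\dots$, let $\mathcal H_l$ be the spectral subspace of $L_1$ for $[l,l+1)$, and let $N_l$ be the norm of $e^{\tau r}\chi D$ on $\mathcal H_l$. It is finite by \eqref{partner} and the last formula. For a unit vector $\phi\in\mathcal H_l$,
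\[
(L_2-l)\chi D\phi=\chi D(L_1-l)\phi-\chi V\phi+[L_2,\chi]D\phi .
\]
Here $(L_1-l)\phi$ lies in the unit ball of $\mathcal H_l$. The last two terms have norm at most $C_\tau(1+l)$ in $e^{-\tau r}L^2$. So \eqref{carleman} gives
\[
\tau^{3/2}N_l\leq C_0N_l+C_\tau(1+l),
\]
and $N_l\leq C_\tau(1+l)$ for large $\tau$. Summing over $l$ with the Cauchy--Schwarz inequality proves \eqref{close}. The assertion about $W^{-1}$ follows by symmetry.
\end{proof}

Since $L_2(W-J)=(W-J)L_1-V$, elliptic regularity shows that $(W-J)\phi$ is flat whenever $L_1^l\phi\in L^2$ for all $l$. Each of the corresponding bounds depends only on finitely many of the norms $\|L_1^l\phi\|$.

\section{The wave equation near infinity}\label{wave}

We shall use the global form of Tataru's theorem, see \cite{Ta} and \cite[Chapter 3]{KKL}. Let $u\in C(\mr;L^2_{\rm loc}(X))$ solve $(\p_t^2+L)u=0$, and let $\mathcal O\subset X$ be open. Then
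\begin{equation}\label{tataru}
u=0\text{ on }(-t_0,t_0)\times\mathcal O\quad\Longrightarrow\quad u=0\text{ on }\{|t|+d(z,\mathcal O)<t_0\}.
\end{equation}

\begin{prop}\label{support}
Let $X$ have expanding ends, let $R>0$, and let $u\in C^\infty(\mr\times X)$ solve $(\p_t^2+L)u=0$. Suppose that $u$ and each of its derivatives are $O(e^{-\tau r})$ for every $\tau$, uniformly on $\{r>R+|t|\}$. Then $u(0,\cdot)=0$ on $\{r>R\}$.
\end{prop}

\begin{proof}
We may assume that $u$ is real. We bring infinity to a finite position by setting
\[
\rho=e^{-cr/2},\qquad Z=\rho\cosh(ct/2),\qquad T=\rho\sinh(ct/2).
\]
Then $\rho^2=Z^2-T^2$ and $\p_t^2-\p_r^2=\frac14c^2\rho^2(\p_T^2-\p_Z^2)$. Infinity corresponds to $Z=|T|$. The region
\[
\mathcal D=\big\{|T|<Z<\tfrac12e^{-cR/2}\big\}=\Big\{r>R+\frac2c\log\big(2\cosh(ct/2)\big)\Big\}
\]
is contained in $\{r>R+|t|\}$. So on $\mathcal D$ the function $\psi=au$ vanishes to infinite order at $Z=|T|$.

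By \eqref{mono}, there is a constant $C_1$ such that $\widetilde B=4c^{-2}e^{cr}(B-C_1)$ is nonincreasing in $r$. Equivalently, $\p_Z\widetilde B\geq0$. With $\mathcal M=\p_T^2+\widetilde B$, the equation and \eqref{half} give
\begin{equation}\label{ineq}
|(-\p_Z^2+\mathcal M)\psi|\leq C\rho^{-2}|\psi| .
\end{equation}

Fix $Z_1<\frac12e^{-cR/2}$. Let $\theta(Z)$ equal $1$ for $Z\leq Z_1$ and vanish near $\frac12e^{-cR/2}$, and put $w=Z^{-\tau}\theta\psi$. Norms are now taken in $L^2(\mathcal D;dZ\,dT\,\mu)$. We have $Z^{-\tau}(-\p_Z^2+\mathcal M)Z^\tau=A_++A_-$, where
\[
A_+=-\p_Z^2-\frac{\tau^2}{Z^2}+\mathcal M,\qquad A_-=-\frac{2\tau}Z\p_Z+\frac\tau{Z^2}.
\]
Integration by parts produces no boundary terms, and it yields
\begin{align*}
\|(A_++A_-)w\|^2&\geq2\langle A_+w,A_-w\rangle\\
&=4\tau\|Z^{-1}\p_Zw\|^2+(4\tau^3-6\tau)\|Z^{-2}w\|^2+2\tau\langle Z^{-1}(\p_Z\widetilde B)w,w\rangle .
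\end{align*}
The last term is nonnegative. Since $\rho^2\geq Z(Z-|T|)$, Hardy's inequality for $w/Z$ on the half-lines $Z>|T|$ gives
\[
\|\rho^{-2}w\|\leq2\|Z^{-1}\p_Zw\|+2\|Z^{-2}w\| .
\]
Combining these estimates with \eqref{ineq}, we find that
\[
\tau^{1/2}\|\rho^{-2}w\|\leq C\|\rho^{-2}w\|+CZ_1^{-\tau},
\]
with $C$ independent of $\tau\geq2$. The last term comes from the derivatives of $\theta$. Letting $\tau\to\infty$, we get $\psi=0$ for $Z<Z_1$. Hence $u=0$ on $\mathcal D$.

Finally let $z=(r_0,y)$ with $r_0>R$. For large $r'$, the set $\mathcal D$ contains a neighborhood of $[-t_0,t_0]\times\{(r',y)\}$, where $t_0=r'-(R+r_0)/2$. Since $d(z,(r',y))\leq r'-r_0<t_0$, it follows from \eqref{tataru} that $u(0,z)=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rigid}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $R>0$, and let $f\in C_0^\infty(X_1)$ be supported in $\{r<R\}$. By finite speed of propagation, $u_1=\cos(t\sqrt{L_1})f$ vanishes on $\{r>R+|t|\}$. On this set the wave $u_2=Wu_1=\cos(t\sqrt{L_2})Wf$ therefore equals $(W-J)u_1$. The norms $\|L_1^l\p_t^ju_1(t)\|$ are bounded in $t$. By the remark after Proposition \ref{W}, $u_2$ satisfies the hypothesis of Proposition \ref{support}. Hence $Wf=0$ on $\{r>R\}$.

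The same holds for $W^{-1}$, so $W$ maps $L^2(\{r<R\})$ onto $L^2(\{r<R\})$ for every $R>0$. It follows that $W$ commutes with multiplication by bounded functions of $r$ supported in $\{r>0\}$.

We now use the representation \eqref{half} on both ends. Let $\psi\in C_0^\infty((2,\infty)\times Y)$. Then $W\psi$ is smooth, with compact support in the same set. Since $W$ commutes with $r$, intertwines the $L_j$, and $[L_j,r]=-2\p_r$, we have $W\p_r\psi=\p_rW\psi$. For $s\geq0$ put $\psi_s(r,y)=\psi(r-s,y)$. Then $(\p_s+\p_r)W\psi_s=0$, so $W\psi_s=(W\psi)_s$. By \eqref{close},
\[
\|W\psi-\psi\|=\|(W-J)\psi_s\|\leq C_\tau e^{-\tau s}\|(1+L_1)^2\psi_s\|\leq C_\tau e^{(C-\tau)s},
\]
where $C$ does not depend on $\tau$. Thus $W\psi=\psi$. So the two operators \eqref{half} coincide on $\mathcal O=\{r>2\}$. Comparing principal symbols gives $h_1=h_2$ there, and hence $a_1=a_2$. We conclude that $W$ is the identity on $L^2(\mathcal O)$. In particular, the fundamental solutions of the two wave equations agree when both points lie in $\mathcal O$.

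The rest is a form of the boundary control method \cite{BK,HLOS}, which we include in order to keep track of the isometry. For an open set $U$ let $U^t=\{z:d(z,U)<t\}$. By finite speed of propagation and \eqref{tataru}, $L^2(U^t)$ is the closed span of the functions $\cos(s\sqrt L)f$ with $|s|<t$ and $f\in L^2(U)$. Therefore
\begin{equation}\label{balls}
WL^2(U_1)=L^2(U_2)\quad\Longrightarrow\quad WL^2(U_1^t)=L^2(U_2^t).
\end{equation}
Taking small balls about $z\in\mathcal O$, we see that $W$ intertwines multiplication by $e^{-d_1(z,\cdot)}$ and by $e^{-d_2(z,\cdot)}$.

These functions separate points. Indeed, suppose that $p$ and $p'$ have the same distance to every point of $\mathcal O$. Take a minimizing geodesic from $p$ to a point $z\in\mathcal O\setminus\{p\}$, and a point $z'\in\mathcal O$ on it shortly before $z$. A shortest path from $p'$ to $z'$, followed by the segment from $z'$ to $z$, is again minimizing. So it is the same geodesic, and $p'=p$.

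By the Stone--Weierstrass theorem, $W$ conjugates the algebra $C_0(X_1)$ onto $C_0(X_2)$. This isomorphism is induced by a homeomorphism $\Phi:X_1\to X_2$, which is the identity on $\mathcal O$. Moreover $WL^2(U)=L^2(\Phi(U))$ for every open set $U$. By \eqref{balls}, the open sets $\Phi(U^t)$ and $\Phi(U)^t$ have the same closure. Shrinking $U$ to a point shows that $\Phi$ preserves distances. By the Myers--Steenrod theorem it is a smooth isometry.

Consequently $Wf=\omega\cdot f\circ\Phi^{-1}$ for a function $\omega$ of modulus one. It is smooth, because $W$ maps $C_0^\infty$ into $C^\infty$. The first order terms of $L_2W=WL_1$ give $d\omega=0$, and the terms of order zero then give $\Phi^*q_2=q_1$. In the original identification, $\Phi=\Psi\circ\Theta$ near infinity. This completes the proof.
\end{proof}

To apply Theorem \ref{rigid} we need the following standard fact.

\begin{lemma}\label{convex}
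Let $X$ be connected and complete, with bounded geometry. Let $\varphi$ be a smooth proper function which is bounded below, and let $\varphi_0>\min\varphi$ be a regular value. Suppose that on $\{\varphi\geq\varphi_0\}$ the Hessian of $\varphi$ is positive definite and the sectional curvatures are bounded above by a negative constant. Then $X$ has expanding ends, with $r$ the distance to $\{\varphi\leq\varphi_0\}$.
\end{lemma}

\begin{proof}
By convexity, $\varphi$ increases at least linearly along the outward normal geodesics from $\{\varphi=\varphi_0\}$. Along them the shape operator $\mathcal S$ is initially positive and solves the Riccati equation. Comparison gives $c\leq\mathcal S\leq C$. So the normal exponential map is a proper local diffeomorphism onto $\{\varphi\geq\varphi_0\}$. It is one-to-one over the boundary, and hence it is a diffeomorphism. This proves \eqref{end}.

The derivatives of $\nabla^2r$ are bounded by induction on their order. Components with a radial index are expressed in terms of lower order derivatives, by the Riccati equation and the identity $\nabla^2r(\p_r,\cdot)=0$. For the tangential components, differentiating the Riccati equation gives a linear ordinary differential equation in $r$. Its source is bounded by the induction hypothesis, and its homogeneous part is exponentially damped because $\mathcal S\geq c$.
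\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A conformally compact manifold has bounded geometry, and its curvature is bounded above by a negative constant near $Y$. By \eqref{collar}, $\nabla^2(1/x)=x^{-1}(\kappa^2g+O(x))$, with the error measured by $g$. So Lemma \ref{convex} applies with $\varphi=1/x$. Near $Y$ the functions $r$ and $|\log x|$ are comparable. Hence the notions of flat and tempered in Section \ref{res} agree with those of Theorem \ref{rigid}.

By Proposition \ref{taylor}, the hypotheses of Theorem \ref{rigid} hold, with $\Psi$ a smooth identification of the collars which is the identity on $Y$. We obtain an isometry $\Phi$ with $\Phi^*q_2=q_1$. In the coordinates $(x,y)$, the difference between $\Psi^{-1}\circ\Phi$ and the identity is $O(x^\infty)$ with all its derivatives. So $\Phi$ extends to a diffeomorphism from $\overline X_1$ to $\overline X_2$ which is the identity on $Y$.
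\end{proof}

\end{document}
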